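\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}

\newcommand{\ee}{\mathcal{E}}
\newcommand{\mer}{\mathsf{MER}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Uu}{\mathbb{U}}
\newcommand{\Om}{\Omega}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\CF}{\mathcal{F}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Agr}{Agr}

\title{Model Equivalences over Stable Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A model equivalence relation ($\mer$) is an equivalence relation on the models of a theory whose equivalent pairs form an elementary class. Benedikt and Hrushovski left open whether, over a stable theory, a $\mer$ defined by one sentence must be equality of a reduct in continuous logic. We show that it need not be. There are counterexamples over separably closed fields and over modules, and they can require arbitrarily many alternations of quantifiers. We then prove a dichotomy for all countable stable theories: a $\mer$ is either equality of such a reduct, or the relation $E_1$ embeds in it continuously. So a $\mer$ over a stable theory that is not classified by a reduct is not classified by countable structures, or by the orbits of any Polish group.
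\end{abstract}

\maketitle

\section{Introduction}

A model equivalence relation, or $\mer$, is an equivalence relation between models of a theory $T$ on a common universe, axiomatized by first-order sentences about the two models. The notion is due to Benedikt and Hrushovski \cite{BH}. The simplest $\mer$s make two models equivalent when they have the same reduct. If the reduct is taken in continuous logic, the $\mer$ is called \emph{yclept}. Next come the \emph{$n$-ydlept} $\mer$s, which ask for the same definable family of sets, the same family of families, and so on. Beyond these lie geometric examples, such as defining the same topology. A basic problem is to tell from the model theory of $T$ which kinds can occur.

For stable theories, the evidence in \cite{BH} points to the first kind alone. Every stable example there is yclept, and the $n$-ydlept hierarchy collapses \cite[Proposition 9.5]{BH}. Whether a stable theory can have a non-yclept $\mer$ defined by one sentence is left open, after Question 16.1. The same passage notes that, even among theories without the strict order property, no such $\mer$ was known outside the $n$-ydlept hierarchy.

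We settle both points. Theorem \ref{thm:example} constructs non-yclept definable $\mer$s from a definable pairing function. It applies to separably closed fields of finite positive imperfection degree. One of these $\mer$s is $\Pi_3$, and no bound on quantifier alternation covers them all. None of them is $n$-ydlept. We also give a nontrivial $\mer$ over a stable theory that preserves no structure except equality.

Our second result shows what stability does imply. By Theorem \ref{thm:dichotomy}, \emph{a $\mer$ over a countable stable theory is either yclept or admits a continuous embedding of $E_1$}, the relation of eventual equality between sequences of reals. This extends the collapse of the $n$-ydlept hierarchy to every classification by countable structures or by Polish group actions. The theorem holds more generally for NIP theories, provided that the predicates preserved by the $\mer$ are stable.

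We do not settle the superstable case, which is also raised in \cite{BH}. Our stable examples are not superstable.

The closest earlier results are in \cite{BH}. Theorem 11.1 there identifies the yclept $\mer$s with the smooth ones. Proposition 14.1 obtains non-yclept $\mer$s from a definable order, by asking two models to agree cofinally. Our examples replace the order by a stable system of nested sets, and cofinality by a form of porosity. Densely ordered chains of forking extensions were studied in \cite{HLPTW}. The role of $E_1$ as an obstruction is due to Kechris and Louveau \cite{KL}. Solecki proved that an analytic ideal, or an abelian Borel subgroup of a Polish group, is Polishable unless $E_1$ reduces to its coset relation \cite{So1,So2}. Our groups of bijections need not be abelian, and our first alternative, being yclept, makes them closed.

{\bf Organization.} Section \ref{sec:prelims} fixes terminology. Section \ref{sec:example} constructs the non-yclept definable $\mer$s. The next three sections prove the dichotomy. Section \ref{sec:generic} produces a complete theory of inequivalent pairs, Section \ref{sec:trees} gives two operations on trees of equivalent models, and Section \ref{sec:dichotomy} uses them to embed $E_1$. Section \ref{sec:examples} contains further examples, and Section \ref{sec:questions} some questions.

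\section{Preliminaries}\label{sec:prelims}

Throughout, $T$ is a theory in a countable one-sorted language $L$. Finitely many sorts, all coupled in the sense of \cite{BH}, can be merged into one. We do not assume $T$ complete, and we call it stable or NIP if all its completions are. ``Definable'' means definable without parameters. Tuples may be infinite.

A \emph{pair} $(M,M')$ consists of two models of $T$ with the same universe. It is a structure for $L\cup L'$, where $L'$ is a disjoint copy of $L$. A $\mer$ is an elementary class $\ee$ of pairs that is an equivalence relation on the models with any given universe. It is \emph{definable} if one sentence axiomatizes it among pairs. When we count quantifiers, formulas of $L$ and of $L'$ are treated as atomic.

A \emph{predicate} is a continuous real-valued function $F$ on a type space $S_n(T)$, $n\geq0$. It induces a function $F^M$ on $M^n$. A $\mer$ is \emph{yclept} if, for some set of predicates, two models are equivalent exactly when $F^M=F^{M'}$ for each $F$ in the set. A formula $\phi(x_1;x_2)$ determines a family of sets in each model, a formula $\phi(x_1;x_2;x_3)$ a family of families, and so on. A $\mer$ is \emph{$n$-ydlept} if it is equality of some collection of such nested sets of depth $n$.

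For $\Om$ countably infinite, the set $\Mod_\Om(T)$ of models with universe $\Om$ is a Polish space, with basic open sets $\{M:M\models\phi(c)\}$. An equivalence relation is \emph{smooth} if it is Borel reducible to equality on a Polish space. It is \emph{classifiable by countable structures} if it is Borel reducible to an isomorphism relation on countable structures. An yclept $\mer$ is closed and smooth, since countably many predicates suffice and each $M\mapsto F^M(c)$ is continuous. An $n$-ydlept $\mer$ is classifiable by countable structures: take the nested sets and their iterated members, with the membership relation and a name for each point of $\Om$.

On $(2^\Nn)^\Nn$, let $x\mathrel{E_1}y$ mean that $x_n=y_n$ for all large $n$. Kechris and Louveau \cite{KL} proved that $E_1$ is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group.

We combine structures by the following form of Robinson's consistency theorem \cite{CK}.

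\begin{lem}[Gluing]\label{lem:glue}
Let $\fA_1,\fA_2$ be structures in countable languages $L_1,L_2$. Let $a_i$ be a tuple from $\fA_i$, and suppose $a_1,a_2$ have the same type in $L_1\cap L_2$. Then there are an $(L_1\cup L_2)$-structure and elementary embeddings of $\fA_1,\fA_2$ into its two reducts that identify $a_1$ with $a_2$. It can be taken countable if the $\fA_i$ are.
\end{lem}

\begin{proof}
Write the two elementary diagrams with the same constants for $a_1$ and $a_2$, and otherwise with disjoint constants. They contain the same complete theory in their common language, so their union is consistent.
\end{proof}

We recall the maximal reduct of \cite[Proposition 5.1]{BH}, in the form we need. Fix a $\mer$ $\ee$. For types $p,q$ in the same variables, write $p\sim q$ if some pair $(M,M')\in\ee$ contains a tuple $c$ with $\tp_M(c)=p$ and $\tp_{M'}(c)=q$. A predicate is \emph{invariant} if it is constant on $\sim$-classes. A pair $(M,M')$ is a \emph{weak pair} if $\tp_M(c)\sim\tp_{M'}(c)$ for every tuple $c$. Every pair in $\ee$ is weak.

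\begin{lem}\label{lem:reduct}
The relation $\sim$ is an equivalence relation, and $p\sim q$ iff $p$ and $q$ give the same values to all invariant predicates on all finite subtuples. The weak pairs form an yclept $\mer$. The relation $\ee$ is yclept iff it contains every weak pair.
\end{lem}

\begin{proof}
Transitivity follows by gluing two witnessing pairs along their middle models. By compactness, $\sim$ is closed and is determined by finite subtuples. So $S_n(T)/{\sim}$ is compact Hausdorff, and invariant predicates separate the classes. Weak pairs are therefore those on which all invariant predicates agree. They are axiomatized by the sentences $\forall x\,\neg(\phi(x)\wedge\psi'(x))$, where no type containing $\phi$ is $\sim$-related to one containing $\psi$. Finally, if a set of predicates defines $\ee$, then these predicates are invariant, so every weak pair is in $\ee$.
\end{proof}

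A predicate $F(x,y)$ is \emph{stable} if
\[
\lim_{c\to U}\lim_{d\to V}F(c,d)=\lim_{d\to V}\lim_{c\to U}F(c,d)
\]
for all ultrafilters $U,V$ on tuples from any model. This is equivalent to the absence of the order property \cite{BY}. In a stable theory every predicate is stable, being a uniform limit of linear combinations of formulas. We say that $\ee$ \emph{has stable maximal reduct} if every invariant predicate is stable, under every partition of its variables.

We use NIP only through one fact \cite[Chapter 2]{Si}: a formula with parameters has an eventually constant truth value along any indiscernible sequence of length $\omega$.

\section{Non-yclept definable $\mer$s, and pairing functions}\label{sec:example}

We will make two models equivalent when they differ only on a small set. For transitivity, the union of two small sets must be small. Call a set small if inside every cell of one scale it misses some cell of a finer scale. To miss two such sets we would first move to an intermediate scale. This seems to need a dense set of scales, hence infinitely many sentences. With a pairing function, two definable permutations reduce all the scales to one.

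\begin{thm}\label{thm:example}
Let $T$ be complete. Suppose there are definable sets $Y$ and $Z_0\subset Z$, with $Y$ infinite and $\emptyset\neq Z_0\neq Z$, and definable bijections
\[
Y\times Y\to Y,\qquad M\to Y\times Z,
\]
where $M$ is the universe. Then for each $k\geq1$ there is a definable $\mer$ $\ee_k$ for $T$ that is not yclept and cannot be axiomatized by $\Pi_k$ sentences. The relation $\ee_1$ is defined by a $\Pi_3$ sentence.
\end{thm}

Before the proof, we give the application to stable theories.

\begin{cor}\label{cor:stableexample}
Each of the following stable structures, in a finite language, has definable $\mer$s as in Theorem \ref{thm:example}. None of these $\mer$s is $n$-ydlept for any $n$.
\begin{enumerate}
\item A separably closed field $K$ of characteristic $p$ and finite imperfection degree $e\geq1$, with constants for a $p$-basis.
\item An infinite $\mathbb F_2$-vector space $(V,+,l,r)$, where $(l,r):V\to V\times V$ is a linear isomorphism.
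\end{enumerate}
\end{cor}

\begin{proof}
The first structure is stable by \cite{Wo}. The second is a module, so it is stable \cite{Pr}.

For (1), put $q=p^e$, and let $m_1,\dots,m_q$ be the $p$-monomials in the $p$-basis. Then $(x_i)\mapsto\sum x_i^pm_i$ is a definable bijection $K^q\to K$. Take $Y=K^{q-1}$, $Z=K$ and $Z_0=\{0\}$. Expanding one coordinate of $Y$ gives a definable bijection $Y\to K^{2q-2}=Y^2$. For (2), take $Y=Z=V$ and $Z_0=\{0\}$.

The statement about $n$-ydlepts follows from Corollary \ref{cor:classify} below.
\end{proof}

The rest of this section proves Theorem \ref{thm:example}. Write $\langle a,b\rangle$ for the pairing on $Y$, and $[a,b,c]$ for $\langle a,\langle b,c\rangle\rangle$. Every element of $Y$ is uniquely of the form $[a,\langle b_1,b_2\rangle,c]$. Define permutations of $Y$ by
\begin{align*}
\alpha[a,\langle b_1,b_2\rangle,c]&=[a,b_1,\langle b_2,c\rangle],\\
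\beta[a,\langle b_1,b_2\rangle,c]&=[\langle a,b_1\rangle,b_2,c].
\end{align*}
Let $\Gamma$ be the group they generate. (This is the usual action of Thompson's group $F$ by rebracketing.) Let $\sQ y\,\phi(y)$ abbreviate
\[
(\forall a\in Y)(\exists b\in Y)(\forall c\in Y)\ \phi([a,b,c]).
\]
Call $A\subset Y^k$ \emph{large} if $\sQ y_1\cdots\sQ y_k\,(\bar y\in A)$. A superset of a large set is large.

\begin{claim}\label{clm:filter}
The intersection of two large $\Gamma^k$-invariant subsets $A,B$ of $Y^k$ is large.
\end{claim}

\begin{proof}
First let $k=1$, and fix $a$. Choose $b_1$ with $[a,b_1,c]\in A$ for all $c$. Then choose $b_2$ with $[\langle a,b_1\rangle,b_2,c]\in B$ for all $c$. If $y=[a,\langle b_1,b_2\rangle,c]$, then $\alpha y\in A$ and $\beta y\in B$. By invariance, $y\in A\cap B$.

For $k>1$, the set of $y_1$ over which $A$ has a large fibre is large and $\Gamma$-invariant, and likewise for $B$. Apply the case $k=1$ to these two sets, and induction to the fibres.
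\end{proof}

Use the given bijections to identify $M$ definably with $Y^k\times Z$. Let $\pi=(\pi_1,\dots,\pi_k):M\to Y^k$ be the projection, and let $P=Y^k\times Z_0$. Let $\alpha_i,\beta_i$ be the permutations of $M$ that act as $\alpha,\beta$ on the $i$-th coordinate and fix the other coordinates. They preserve $P$.

Call two models $M,M'$ on the same universe \emph{aligned} if they agree on the following finitely many definable relations:
\[
\pi_i(x)=\pi_j(y),\quad \pi_1(x)=\langle\pi_1(y),\pi_1(z)\rangle,\quad \alpha_i(x)=y,\quad\beta_i(x)=y.
\]
In that case there is a unique bijection $Y^M\to Y^{M'}$ that sends $\pi_i^M(x)$ to $\pi_i^{M'}(x)$ for all $i$ and $x$, and it preserves the pairing. We use it to identify the two copies of $Y$. Put
\[
\Agr(M,M')=\{\bar y\in Y^k: P^M\cap\pi^{-1}(\bar y)=P^{M'}\cap\pi^{-1}(\bar y)\}.
\]
Define $M\mathrel{\ee_k}M'$ to hold if $M,M'$ are aligned and $\Agr(M,M')$ is large.

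\begin{claim}
$\ee_k$ is a definable $\mer$, and $\ee_1$ is $\Pi_3$.
\end{claim}

\begin{proof}
Being aligned is a universal condition, and so is membership in $\Agr(M,M')$. This gives the defining sentence. Reflexivity and symmetry are clear.

The set $\Agr(M,M')$ is $\Gamma^k$-invariant, because aligned models have the same $\alpha_i,\beta_i$, and these preserve both $P^M$ and $P^{M'}$. For three aligned models,
\[
\Agr(M,M'')\supset\Agr(M,M')\cap\Agr(M',M'').
\]
So transitivity follows from Claim \ref{clm:filter}.
\end{proof}

To bound the complexity of $\ee_k$ from below, we simulate the quantifier $\forall^\infty$, ``for all but finitely many'', by $\sQ$.

\begin{claim}\label{clm:rho}
There are a countable model $M$ and a $\Gamma$-invariant map $\rho:Y^M\to\Nn$ such that, for $A\subset\Nn$, we have $\sQ y\,(\rho(y)\in A)$ iff $A$ is cofinite.
\end{claim}

\begin{proof}
Let $M$ be the union of an elementary chain of countable models $M_i$, with $Y^{M_i}$ strictly increasing. Each $Y^{M_i}$ is $\Gamma$-invariant, and it contains $[a,b,c]$ only if it contains $a$, $b$ and $c$. Call a set $\{[a,b,c]:c\in Y\}$ a \emph{box}.

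A finite union of $\Gamma$-orbits lies in some $Y^{M_i}$. Taking $b\notin Y^{M_i}$ shows that its complement is large. No box lies in any $Y^{M_i}$, so each box meets infinitely many orbits.

Enumerate the orbits, and enumerate the boxes as $B_0,B_1,\dots$. At step $n$, give the value $n$ to the first unused orbit and, for each $j\leq n$, to an unused orbit meeting $B_j$. Each fibre of the resulting $\rho$ is a finite union of orbits, so $\rho^{-1}(A)$ is large when $A$ is cofinite. On each box $\rho$ takes all but finitely many values, so $\rho^{-1}(A)$ contains no box when $A$ is not cofinite.
\end{proof}

We now finish the proof of the theorem. Take $M$ and $\rho$ from the claim, and fix $z_0\in Z_0$ and $z_1\in Z\setminus Z_0$. For $C\subset\Nn^k$, let $g_C$ be the permutation of $M$ that exchanges $(\bar y,z_0)$ and $(\bar y,z_1)$ whenever $(\rho y_1,\dots,\rho y_k)\in C$, and fixes all other points. Let $M_C$ be the image of the structure $M$ under $g_C$. The map $C\mapsto M_C$ is continuous.

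The permutation $g_C$ preserves $\pi$ and commutes with each $\alpha_i$ and $\beta_i$. So $M$ and $M_C$ are aligned, and $\Agr(M,M_C)$ is the set of $\bar y$ with $(\rho y_1,\dots,\rho y_k)\notin C$. Applying Claim \ref{clm:rho} to each quantifier in turn gives
\[
M\mathrel{\ee_k}M_C\iff\forall^\infty n_1\cdots\forall^\infty n_k\ (\bar n\notin C).
\]
Let $\mathcal I$ be the set of $C$ satisfying the right-hand side. If $\ee_k$ were yclept, $\mathcal I$ would be closed. If $\ee_k$ were axiomatized by $\Pi_k$ sentences, $\mathcal I$ would be $\mathbf\Pi^0_k$. So it suffices to see that $\mathcal I$ is not $\mathbf\Pi^0_k$.

A $\mathbf\Sigma^0_k$ subset $D$ of $2^\Nn$ is defined by a formula $\exists m_1\forall m_2\cdots R(w,\bar m)$ with $k$ quantifiers, where $R$ is clopen in $w$. Bound the $i$-th quantifier by $n_i$, and let $C_w$ be the set of $\bar n$ for which the bounded formula is false. The map $w\mapsto C_w$ is continuous. The bounded and unbounded formulas have the same truth value for $\forall^\infty n_1\cdots\forall^\infty n_k$. Indeed, all large $n_1$ are adequate bounds for the first quantifier, and induction applies to each of the finitely many $m_1<n_1$. Thus $w\in D$ iff $C_w\in\mathcal I$. Since some $\mathbf\Sigma^0_k$ set is not $\mathbf\Pi^0_k$, this proves Theorem \ref{thm:example}.

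\section{Generic pairs}\label{sec:generic}

We turn to the dichotomy. In this section \emph{$\ee$ is a $\mer$ with stable maximal reduct}. We look for a way of extending weak pairs that, if repeated infinitely often, guarantees inequivalence. The construction is a version of Robinson's infinite forcing \cite{HW}. Amalgamation over a stable common reduct is also central to the interpolative fusions of \cite{KTW}.

An \emph{embedding} of weak pairs is a map that is elementary for $L$ and for $L'$ separately. We use $\subset$, \emph{subpair} and \emph{extension} in this sense, and reserve $\prec$ for elementarity in $L\cup L'$. The union of a $\subset$-chain of weak pairs is a weak pair.

Suppose $N,N'$ have the same universe, enumerated by a tuple $n$. For $a,a'$ in elementary extensions of $N,N'$, we write $\tp(a/N)\sim\tp(a'/N')$ to mean $\tp(na)\sim\tp(na')$. A \emph{coheir sequence} over $N$ is a sequence $(a_i)$, of length at most $\omega$, such that each $\tp(a_i/Na_{<i})$ is finitely satisfiable in $N$.

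\begin{lem}\label{lem:coheir}
Let $(N,N')$ be a weak pair, and let $(a_i)$, $(a_i')$ be coheir sequences over $N$, $N'$ respectively. If $\tp(a_i/N)\sim\tp(a_i'/N')$ for every $i$, then $\tp((a_i)/N)\sim\tp((a_i')/N')$.
\end{lem}

\begin{proof}
We use induction on the length, which we may assume finite. Let $a$ be a finite subtuple of $Na_{<i}$ and $b$ a finite subtuple of $a_i$. Let $a',b'$ be the corresponding primed tuples. By Lemma \ref{lem:reduct}, we must show $F(a,b)=F(a',b')$ for every invariant $F$.

For $c,d$ from the common universe, $F(c,d)$ has the same value in $N$ and $N'$. We have $F(a,d)=F(a',d)$ by induction, and $F(c,b)=F(c,b')$ by hypothesis. Choose ultrafilters $U,V,V'$ on tuples from the common universe that converge to $\tp(a'/N')$, $\tp(b/Na)$ and $\tp(b'/N'a')$ respectively. Since $F$ is stable,
\begin{align*}
F(a,b)&=\lim_{d\to V}F(a,d)=\lim_{d\to V}F(a',d)=\lim_{d\to V}\lim_{c\to U}F(c,d)\\
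&=\lim_{c\to U}\lim_{d\to V}F(c,d)=\lim_{c\to U}F(c,b).
\end{align*}
The same computation with $V'$ gives $F(a',b')=\lim_{c\to U}F(c,b')$. The two limits are equal.
\end{proof}

\begin{lem}\label{lem:amalgam}
Any two extensions $P_0,P_1$ of a weak pair $P$ embed over $P$ in a common weak pair.
\end{lem}

\begin{proof}
Write $P=(N,N')$ and enumerate $P_0$ and $P_1$. Realize their $L$-types over $N$ by a coheir sequence $(a_0,a_1)$, and their $L'$-types over $N'$ by a coheir sequence $(a_0',a_1')$. By Lemma \ref{lem:coheir}, the two joint types are $\sim$-related. So one tuple realizes both of them in some pair from $\ee$. It gives the required embeddings.
\end{proof}

Fix a countably infinite model $N_0$, and let $\Delta=(N_0,N_0)$. There is a weak pair $\Uu\supset\Delta$ with the following property:

\medskip

$(*)$ If $P\subset\Uu$ is countable, every countable weak pair extending $P$ embeds in $\Uu$ over $P$.

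\medskip

To obtain $\Uu$, take the union of a chain of length $\omega_1$. At each successor step, use Lemma \ref{lem:amalgam} repeatedly to add a copy of every countable extension of every countable subpair.

Every countable subset of $\Uu$ lies in a countable subpair. So by $(*)$, the isomorphisms between countable subpairs of $\Uu$ form a back-and-forth system. In particular they are partial elementary maps of $\Uu$, in the language $L\cup L'$.

\begin{defn}
A countable weak pair is \emph{generic} if it is isomorphic to an elementary substructure of $\Uu$.
\end{defn}

All generic pairs are elementarily equivalent, so either all of them are in $\ee$ or none is.

\begin{lem}\label{lem:generic}
Let $P\supset\Delta$ be a countable weak pair.
\begin{enumerate}
\item $P$ has a generic extension.
\item If every finite subset of $P$ lies in a generic subpair of $P$, then $P$ is generic.
\end{enumerate}
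\end{lem}

\begin{proof}
By $(*)$ we may assume $P\subset\Uu$. Then (1) follows from the L\"owenheim--Skolem theorem.

For (2), let $G\subset P$ be generic. There is an isomorphism from $G$ to some $G_1\prec\Uu$. It is a partial elementary map of $\Uu$, so $G\prec\Uu$ as well. The Tarski--Vaught test now gives $P\prec\Uu$.
\end{proof}

The next proof factors an inequivalent pair through two generic ones. A similar factorization, through existentially closed pairs, is used in \cite[Lemma 10.4]{BH}.

\begin{prop}\label{prop:inequivalent}
If $\ee$ is not yclept, then $N_0$ can be chosen so that no generic pair is in $\ee$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:reduct}, there is a countable weak pair $(M_1,M_2)\notin\ee$. Let $c$ enumerate its universe. Since $\tp_{M_2}(c)\sim\tp_{M_1}(c)$, some countable pair in $\ee$ has a tuple with these two types, in this order. Glue it to $(M_1,M_2)$ along $M_2$. We get models $B,A,C$ on one countable universe with
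\[
(B,A)\succ(M_1,M_2),\qquad(A,C)\in\ee,\qquad C\succ M_1.
\]
Thus $(B,C)$ is a weak pair that is not in $\ee$, and it extends $(M_1,M_1)$. The model $M_1$ is infinite, since otherwise $B=M_1=C$. Take $N_0=M_1$.

We build triples $(B_n,C_n,D_n)$ of models on increasing countable universes. Any two members of a triple will form a weak pair, and we will have
\[
(B_n,C_n)\prec(B_{n+1},C_{n+1}),\qquad D_n\prec D_{n+1}.
\]
Start with $(B,C,B)$. For even $n$, take a generic extension $G$ of $(B_n,D_n)$. Glue $G$ to $(B_n,C_n)$ along the first members of the two pairs, identifying the two copies of the universe of $B_n$. This gives a triple with $(B_{n+1},D_{n+1})\succ G$ and $(B_{n+1},C_{n+1})\succ(B_n,C_n)$. The remaining pair is weak by transitivity. For odd $n$, do the same with the roles of $B$ and $C$ exchanged.

Let $(B_\omega,C_\omega,D_\omega)$ be the union. By Lemma \ref{lem:generic}(2), both $(B_\omega,D_\omega)$ and $(C_\omega,D_\omega)$ are generic. If generic pairs were in $\ee$, then $(B_\omega,C_\omega)$ would be in $\ee$. But it is an elementary extension of $(B,C)$.
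\end{proof}

\section{Trees of equivalent models}\label{sec:trees}

From now on we also \emph{assume that $T$ is NIP}.

Let $\tau$ be a finite tree. A \emph{$\tau$-system} on a countable set $\Om$ is a family $(M_t)_{t\in\tau}$ of models with universe $\Om$, such that the pair on each edge is in $\ee$. By transitivity, all its models are equivalent. An \emph{extension} of the system is a $\tau$-system on a larger countable set in which each model, and the pair on each edge, is extended elementarily. Pairs that do not lie on an edge are extended only in the sense of $\subset$. This freedom will let them approach a generic pair.

The first lemma realizes two types at once, in two different models of a system.

\begin{lem}\label{lem:merge}
Let $(M_t)$ be a $\tau$-system on $\Om$, and let $u,v$ lie in different components of $\tau\setminus\{w\}$. Let $p$ be a type over $M_u$ and $q$ a type over a subset of $M_v$, where both may be partial. Suppose that $a_0,b_0,a_1,b_1,\dots$ is a sequence of countable tuples from $\Om$ such that
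\begin{enumerate}
\item the sequence is indiscernible in $M_w$;
\item each $a_i$ satisfies $p$ in $M_u$, and each $b_i$ satisfies $q$ in $M_v$.
\end{enumerate}
Then some extension of the system contains a single tuple that satisfies $p$ in the model at $u$ and $q$ in the model at $v$.
\end{lem}

\begin{proof}
Let $\tau_1$ consist of $w$ and the component of $u$. Let $\tau_2$ consist of $w$ and all the other components. Regard the subsystem on $\tau_j$ as one structure $\fA_j$, with a copy of $L$ for each vertex. The two languages share only the copy at $w$.

Fix a nonprincipal ultrafilter on $\Nn$. Realize the limit of the types $\tp_{\fA_1}(a_i/\Om)$ by a tuple $a$, in a countable elementary extension of $\fA_1$. Realize the limit of the $\tp_{\fA_2}(b_i/\Om)$ by $b$ in the same way. By (1) and NIP, $a$ and $b$ have the same type over $\Om$ in the language at $w$. Glue the two extensions, identifying $\Om a$ with $\Om b$. Each edge of $\tau$ lies in $\tau_1$ or in $\tau_2$, so the result is an extension of the system. The tuple $a=b$ is as required.
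\end{proof}

The hypotheses of Lemma \ref{lem:merge} persist in all later extensions. The second lemma arranges them, at the cost of one new vertex.

\begin{lem}\label{lem:root}
Let $(M_t)$ be a $\tau$-system on $\Om$, and let $r\in\tau$. For $j$ in a finite set, let $u_j,v_j$ be vertices. Let $p_j$ and $q_j$ be complete types over $M_{u_j}$ and $M_{v_j}$, in countably many variables, with $p_j\sim q_j$. Then there are an extension $(M_t^+)$ and a model $K$ on its universe such that $(M_r^+,K)\in\ee$, and for each $j$ there is a sequence $a_0^j,b_0^j,a_1^j,b_1^j,\dots$ with the following properties:
\begin{enumerate}
\item the sequence is indiscernible in $K$;
\item each $a_i^j$ realizes $p_j$ in $M_{u_j}^+$, and each $b_i^j$ realizes $q_j$ in $M_{v_j}^+$.
\end{enumerate}
\end{lem}

\begin{proof}
Regard the whole system as one structure $\fA$. Choose ultrafilters $U_j,V_j$ on tuples from $\Om$ that converge to $p_j$ in $M_{u_j}$ and to $q_j$ in $M_{v_j}$ respectively.

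We choose the tuples $a_i^j,b_i^j$ one after another, in a countable elementary extension of $\fA$. They are ordered first by $i$, then by $j$, with $a_i^j$ before $b_i^j$. Let $a_i^j$ realize the limit type along $U_j$ over $\Om$ and all the earlier tuples. Let $b_i^j$ do the same along $V_j$. Then (2) holds, and in the model at $r$ the whole list is a coheir sequence over $M_r$.

Let $\hat p_j,\hat q_j$ be the types of $a_i^j,b_i^j$ over $M_r$. They do not depend on $i$. All models in the extended system are equivalent, so
\[
\hat p_j\sim p_j\sim q_j\sim\hat q_j.
\]

Now build a second list $\tilde a_i^j,\tilde b_i^j$, in the same order, in an elementary extension of $M_r$ alone. This time use $U_j$ for both $\tilde a_i^j$ and $\tilde b_i^j$. For fixed $j$, the sequence $\tilde a_0^j,\tilde b_0^j,\tilde a_1^j,\dots$ is a Morley sequence of one invariant type, so it is indiscernible. All its terms realize $\hat p_j$.

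By Lemma \ref{lem:coheir}, applied to the pair $(M_r,M_r)$, the types of the two lists over $M_r$ are $\sim$-related. So some countable pair in $\ee$ contains a list that has the first type in its first model and the second type in its second model. Glue the first model of this pair to the model at $r$ in the extension of $\fA$, identifying the lists. The second model becomes the required $K$.
\end{proof}

\section{The dichotomy}\label{sec:dichotomy}

\begin{thm}\label{thm:dichotomy}
Let $\ee$ be a $\mer$ for a countable theory $T$. Assume that $T$ is stable or, more generally, that $T$ is NIP and $\ee$ has stable maximal reduct. Then exactly one of the following holds.
\begin{enumerate}
\item $\ee$ is yclept.
\item There is a continuous injection $x\mapsto M_x$ from $(2^\Nn)^\Nn$ to $\Mod_\Nn(T)$ such that $x\mathrel{E_1}y$ iff $M_x\mathrel{\ee}M_y$.
\end{enumerate}
\end{thm}

\begin{proof}
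The two cases exclude each other, since yclept $\mer$s are smooth and $E_1$ is not. Assume $\ee$ is not yclept, and choose $N_0$ as in Proposition \ref{prop:inequivalent}.

We will attach to each $x$ a path of equivalent models $M_x=M_x^0,M_x^1,\dots$, where $M_x^n$ depends only on $x_n,x_{n+1},\dots$. If $x\mathrel{E_1}y$, the two paths merge. If they never merge, we will make $(M_x,M_y)$ generic.

\medskip

\emph{The trees.} View $x\in(2^\Nn)^\Nn$ as a matrix of bits with rows $x_n$. The tree $\tau_s$ has as vertices the pairs $(n,\sigma)$, where $0\leq n\leq s$ and
\[
\sigma:[n,s)\times[0,s)\to2.
\]
We call $n$ the \emph{height} of the vertex. For $n<s$, the parent of $(n,\sigma)$ has height $n+1$ and is obtained by deleting row $n$. So the leaves have height $0$, and the root has height $s$. For $m\leq s$, a vertex of $\tau_s$ of height at most $m$ has a \emph{truncation} in $\tau_m$, of the same height. It is obtained by deleting all rows and columns with index at least $m$. Truncation takes edges to edges.

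\medskip

\emph{The systems.} We build $\tau_s$-systems $(M_t^s)$ on countable sets $\Om_0\subset\Om_1\subset\cdots$. At the single vertex of $\tau_0$ we put $N_0$. The first requirement is the following.

\begin{enumerate}
\item[(a)] For each vertex of $\tau_{s+1}$ of height at most $s$, the model there is an elementary extension of the model at its truncation in $\tau_s$. The same holds for the pair on each edge between two such vertices.
\end{enumerate}

In particular, every pair of models at leaves extends $\Delta$. Once stage $m$ is complete, fix for each ordered pair $(\bar u,\bar v)$ of leaves of $\tau_m$, possibly equal, a generic extension $G_{\bar u\bar v}$ of $(M_{\bar u}^m,M_{\bar v}^m)$. Enumerate it, and let $p_{\bar u\bar v}$ and $q_{\bar u\bar v}$ be the types of the enumeration over $\Om_m$ in its two models. Then $p_{\bar u\bar v}\sim q_{\bar u\bar v}$. We have two more requirements.

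\begin{enumerate}
\item[(b)] For each such $(\bar u,\bar v)$ there is a sequence $a_0,b_0,a_1,b_1,\dots$ in $\Om_{m+1}$ that is indiscernible in the model at the root of $\tau_{m+1}$. Each $a_i$ realizes $p_{\bar u\bar v}$ at every leaf of $\tau_{m+1}$ with truncation $\bar u$. Each $b_i$ realizes $q_{\bar u\bar v}$ at every leaf with truncation $\bar v$.
\item[(c)] If $u,v$ are distinct leaves of $\tau_s$ whose nearest common ancestor has height $m+1$, then $(M_u^s,M_v^s)$ has a generic subpair containing $\Om_m$.
\end{enumerate}

Suppose stage $s$ is complete. Apply Lemma \ref{lem:root}, with $r$ the root of $\tau_s$, to all the pairs of types $p_{\bar u\bar v},q_{\bar u\bar v}$ for leaves $\bar u,\bar v$ of $\tau_s$. We obtain an extension $(M_t^+)$ and a model $K$. Put $K$ at the root of $\tau_{s+1}$. At each other vertex put $M_t^+$, where $t$ is its truncation in $\tau_s$. This is a $\tau_{s+1}$-system. It satisfies (a), and it satisfies (b) for $m=s$. Both conditions survive further extensions.

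Now let $u,v$ be distinct leaves of $\tau_{s+1}$. Let $w$ be their nearest common ancestor, of height $m+1$, and let $\bar u,\bar v$ be their truncations in $\tau_m$. The truncation of $w$ in $\tau_{m+1}$ is the root. Hence the sequence that (b) provides for $(\bar u,\bar v)$ is indiscernible in the current model at $w$. This follows from (a) if $m<s$, and is immediate if $m=s$. For the same reason, the $a_i$ realize $p_{\bar u\bar v}$ at $u$, and the $b_i$ realize $q_{\bar u\bar v}$ at $v$.

By Lemma \ref{lem:merge}, some extension of the system has a tuple realizing both types. This tuple enumerates a copy of $G_{\bar u\bar v}$ over $\Om_m$. So (c) holds for $(u,v)$, and it continues to hold in further extensions. Treat the finitely many pairs $(u,v)$ in turn. This completes stage $s+1$.

\medskip

\emph{The limit.} Let $\Om=\bigcup_s\Om_s$, and identify it with $\Nn$. For $s\geq n$, let $t(x,n,s)$ be the vertex of $\tau_s$ of height $n$ given by the restriction of $x$ to $[n,s)\times[0,s)$. Define
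\[
M_x^n=\bigcup_{s\geq n}M^s_{t(x,n,s)},\qquad M_x=M_x^0.
\]
By (a), these are unions of elementary chains. The truth in $M_x$ of a formula with parameters in $\Om_s$ depends only on finitely many bits of $x$. So $x\mapsto M_x$ is continuous.

Again by (a), the pair $(M_x^n,M_x^{n+1})$ is the union of an elementary chain of pairs in $\ee$. So it lies in $\ee$. If $x$ and $y$ agree from row $n$ on, then $M_x^n=M_y^n$, and therefore $M_x\mathrel{\ee}M_y$.

Suppose instead that $x$ and $y$ differ in infinitely many rows. The pair $(M_x,M_y)$ is a union of a chain of weak pairs, so it is weak, and it extends $\Delta$. Given $n$, choose $s$ so large that the leaves $t(x,0,s)$ and $t(y,0,s)$ differ in some row with index at least $n$. Their nearest common ancestor has height $m+1$ for some $m\geq n$. By (c), $\Om_n$ lies in a generic subpair of $(M_x,M_y)$. By Lemma \ref{lem:generic}(2), the pair $(M_x,M_y)$ is generic. So it is not in $\ee$.

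Finally, if $x\neq y$, then $(M_x,M_y)$ has a generic subpair by (c). That subpair is not in $\ee$, so its two models differ. Hence $M_x\neq M_y$.
\end{proof}

We collect the resulting characterizations.

\begin{cor}\label{cor:classify}
Under the hypotheses of Theorem \ref{thm:dichotomy}, and in particular for any $\mer$ over a countable stable theory, the following are equivalent.
\begin{enumerate}
\item $\ee$ is yclept.
\item $\ee$ is smooth.
\item $\ee$ is classifiable by countable structures.
\item $\ee$ is Borel reducible to the orbit equivalence relation of a Borel action of a Polish group.
\item $E_1$ is not Borel reducible to $\ee$.
\end{enumerate}
In particular, if $\ee$ is not yclept, it is not an intersection of $n$-ydlept $\mer$s, even with $n$ unbounded.
\end{cor}

\begin{proof}
Each of (1), (2), (3) implies the next. The theorem of Kechris and Louveau gives (4)$\Rightarrow$(5), and Theorem \ref{thm:dichotomy} gives (5)$\Rightarrow$(1). An intersection of $n$-ydlept $\mer$s is given by countably many nested sets, so it satisfies (3).
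\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A stable $\mer$ that preserves only equality}

Let $T$ be the theory of equivalence relations $R_t$, $t\in\Qq$, where for $s<t$ each $R_s$-class is a union of infinitely many $R_t$-classes. It is complete and stable, with quantifier elimination. An yclept $\mer$ on a theory of this kind appears in \cite[\S15.9]{BH}.

Write $M\lhd M'$ if the following holds for all $s<t$ and all finite sets $I\subset[t,\infty)\cap\Qq$ containing $t$. Every $R_s$-class of $M$ contains an $R_t$-class $C$ of $M$ such that $C$ is also an $R_t$-class of $M'$, and the two models agree on $C$ about $R_r$ for each $r\in I$. For fixed $s,t,I$ this is a first-order condition.

The relation $\lhd$ is transitive. Suppose $M\lhd M'\lhd M''$, and fix $s,t,I$ and an $R_s$-class of $M$. Choose $u$ with $s<u<t$. Apply $M\lhd M'$ with the data $s,u,I\cup\{u\}$ to get a class $C_1$. Then apply $M'\lhd M''$ with the data $u,t,I$ to get $C_2\subset C_1$. Since $M$ and $M'$ agree on $C_1$ about each $R_r$ with $r\in I$, the class $C_2$ is as required. So
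\[
M\mathrel{\ee}M'\iff M\lhd M'\text{ and }M'\lhd M
\]
defines a $\mer$.

A model is equivalent to its image under any permutation of finite support, since $C$ can be chosen to miss the support. So every invariant predicate depends only on the equalities among its arguments. Yet $\ee$ is not trivial. If $R_t^{M'}=R_{t+1}^M$ for all $t$, then $M$ and $M'$ share no $R_t$-class. Thus the maximal reduct of a nontrivial $\mer$ can be a pure set, even over a stable theory.

\subsection{Dense systems}\label{ex:dense}

Let $T$ be complete. A \emph{dense system} on a definable set $X$ consists of nonempty definable families $\CF_t$, $t\in\Qq$, of nonempty subsets of $X$, such that for $s<t$ each member of $\CF_s$ contains two disjoint members of $\CF_t$.

Call $S\subset X$ \emph{small} if, for all $s<t$, each member of $\CF_s$ contains a member of $\CF_t$ disjoint from $S$. Points are small, and $X$ is not. A union of two small sets is small, as one sees by passing through an index between $s$ and $t$.

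Add to $T$ a sort $X\times\{0,1\}$, with its projection to $X$ and a predicate $P$ for $X\times\{0\}$. The new theory is interpretable in $T$. Make two of its models equivalent if they agree on everything except $P$, and $P$ differs only over a small set. This is a $\mer$. It allows us to exchange the two sheets over any finite set, but not over all of $X$. So it is not closed, and not yclept.

\subsection{Abelian structures}

The second part of \cite[Corollary 10.6]{BH} states that definable $\mer$s over abelian structures are yclept. Its proof treats a pair of models as an abelian structure, which is legitimate when the two models have the same addition. Corollary \ref{cor:stableexample}(2) shows that the statement needs such a hypothesis: the $\mer$s $\ee_k$ do not preserve addition.

\subsection{Topologies and uniformities}

Over an NIP theory, Theorem \ref{thm:dichotomy} embeds $E_1$ in every nontrivial $\mer$ whose maximal reduct is a pure set. By \cite[\S\S15.2, 15.3]{BH}, this covers the relation of having the same order topology, for dense linear orders. It also covers the relation of having the same uniform structure on the plane, over $\mathrm{Th}(\Qq,+,<)$. In particular, the latter is not $n$-ydlept for any $n$, as was anticipated there.

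\subsection{The hypotheses of the dichotomy}

Neither hypothesis in the general form of Theorem \ref{thm:dichotomy} can be dropped. Example 9.13 of \cite{BH} is a $2$-ydlept, non-yclept $\mer$ over an NIP theory. Its maximal reduct contains a linear order.

For the other hypothesis, take the random bipartite graph. Make two models equivalent if they have the same sides, and the vertices of the second side have the same family of neighbourhoods. This $\mer$ is $2$-ydlept. It allows any permutation of the second side, and in the countable model any finite partial injection of the first side extends to an automorphism. So its maximal reduct consists of the two sides alone, and is stable. It is not yclept, since a permutation of the first side can change the family.

\section{Some additional questions}\label{sec:questions}

A superstable theory has no definable bijection $Y\times Y\to Y$ with $Y$ infinite, and no dense system. So our constructions leave the following problem from \cite{BH} open.

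\begin{question}
Is every $\mer$ over a superstable theory yclept? Is this true for algebraically closed fields?
\end{question}

By Theorem \ref{thm:dichotomy}, a counterexample in a countable language would have to embed $E_1$. The examples suggest a more precise dividing line.

\begin{question}
Let $T$ be stable, and suppose $T^{eq}$ has no dense system in the sense of \S\ref{ex:dense}. Is every $\mer$ for $T$ yclept?
\end{question}

Finally, $\Pi_2$ $\mer$s are always yclept \cite[Theorem 10.1]{BH}, while $\ee_1$ is $\Pi_3$. One level remains between them.

\begin{question}
Is every $\mer$ over a stable theory that is defined by a $\Sigma_2$ sentence yclept?
\end{question}

\end{document}
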